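\documentclass[leqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\textbf{A Direct Proof of the Congruence Criterion}\\
\textbf{for Curves in a Riemannian Manifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
The congruence criterion of Castrill\'on L\'opez, Fern\'andez Mateos
and Mu\~noz Masqu\'e for Frenet curves in analytic Riemannian
manifolds is proved by a single induction on Taylor coefficients.

Coordinates are chosen in which the curve is an axis and the
derivatives of the Christoffel symbols with indices in increasing
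order are known in advance. The inductive step consists in sorting
indices. Cartan's local isometry theorem is not used; it is obtained
as a by-product.
\end{abstract}

\section{Introduction}

The equivalence problem for curves asks when one curve can be carried
onto another by an isometry. In Euclidean space the Frenet curvatures
decide the question. For analytic Riemannian manifolds the answer was
given by Castrill\'on L\'opez, Fern\'andez Mateos and Mu\~noz
Masqu\'e \cite[Theorem 4.4]{CFM}: two analytic Frenet curves are
locally congruent exactly when, at one value of the parameter, their
curvatures have the same Taylor series and the tensors
$R,\nabla R,\nabla^2R,\dotsc$ have the same components in the two
Frenet frames. Below, this criterion is given a short and
self-contained proof, with the same hypotheses and the same conclusion
(Theorem \ref{main}). The theory of differential invariants developed
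in \cite{CFM} (see also \cite{CM}) is not treated here.

The proof in \cite{CFM} has two stages. First an isometry is obtained
by quoting the analytic form of Cartan's theorem
(\cite[VI, Theorem 7.2]{KN}, together with \cite[Lemma 2.3.1]{Wolf}).
Then the isometry is shown to match the curves, by means of the
uniqueness theorem for the Frenet system \cite[Theorem 3.6]{CFM}.
Most of the difficulty lies in the quoted result. It is usually proved
by deriving a differential equation along radial geodesics, either
from the structure equations \cite{KN} or from Jacobi fields
\cite{CE}, showing that its coefficients agree on the two manifolds,
and comparing solutions. It also follows from the jet isomorphism
theorem in normal coordinates (\cite{Epstein}, \cite[Chapter 8]{FG},
\cite{Jentsch}), which rests on the Gauss lemma and on identities for
symmetrized tensors. In each case the curves must still be dealt with
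afterwards. A version of Cartan's theorem that starts from a
submanifold is due to Yu \cite[Theorem 1.3]{Yu}; it uses the Jacobi
equation and assumes that curvatures agree along all normal geodesics.
Expansions to all orders about a submanifold are computed in
\cite{Mukhopadhyay}.

The present proof has one stage. In Lemma \ref{chart} coordinates are
constructed in which the curve is the first axis and
\[
\partial_{a_1}\cdots\partial_{a_n}\Gamma^i_{bc}(0),
\qquad a_1\leq\dots\leq a_n\leq b\leq c,
\]
depends only on the Frenet curvatures. When two manifolds are compared
order by order, the difference of these derivatives is symmetric in
all its lower indices. The indices can therefore be sorted, and the
difference vanishes. The two curves need no separate argument, as both
are the first axis. Thus no use is made of Jacobi fields, the
structure equations, the Gauss lemma, the Bianchi identities, or the
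uniqueness theorem for the Frenet system. Besides the basic properties
of the Levi-Civita connection and the coordinate formulas for $\nabla$
and $R$, only two facts are assumed, both in the smooth and in the
analytic class: the inverse function theorem, and the existence of the
local flow of a vector field. They serve to construct the coordinates.

The ingredients have classical antecedents. The closest is the
recursion behind the normal tensors of Veblen and Thomas \cite{VT},
where the fully symmetrized derivatives of the Christoffel symbols
vanish at the origin of normal coordinates and the others are
recovered from the curvature. Our coordinates are Fermi's in dimension
two, and in general they imitate the canonical coordinates of the
second kind on a Lie group. Transporting a frame along one coordinate
direction after another is the usual way of producing parallel frames
on a flat manifold (cf.\ \cite[Theorem 7.3]{Lee}), and prescribing
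derivatives on coordinate subspaces is familiar from Riquier's theory
\cite{Riquier}. What is offered here is their combination into one
induction that handles the metric and the curve together.

Section \ref{frenet} fixes the notation and constructs the
coordinates. The criterion is proved in section \ref{problem}. In
section \ref{consequences}, which is not needed for that proof,
Cartan's theorem and the criterion for smooth curves are deduced.

\section{Frenet curves}\label{frenet}

\subsection{Definitions}

Throughout, $(M,g)$ is an oriented Riemannian manifold of dimension
$m\geq2$, with Levi-Civita connection $\nabla$ and curvature tensor
$R$. Curves are defined on an open interval $I$, and the distinguished
value of the parameter is taken to be $0\in I$. Objects attached to a
second manifold or curve carry a bar.

\begin{definition}
A smooth curve $\sigma\colon I\to M$ with velocity $T$ is a
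\emph{Frenet curve} if $T,\nabla_TT,\dotsc,\nabla_T^{m-2}T$ are
everywhere linearly independent. Its \emph{Frenet frame} is the
positive orthonormal frame $(X_1,\dotsc,X_m)$ whose first $m-1$
vectors come from these by the Gram--Schmidt process. Its
\emph{curvatures} are $\kappa_0=|T|>0$ and
$\kappa_i=g(\nabla_TX_i,X_{i+1})/\kappa_0$, $1\leq i\leq m-1$.
\end{definition}

The matrix $g(\nabla_TX_i,X_j)$ is skew-symmetric, and by construction
its entries vanish for $j>i+1$. This gives the Frenet formulas
\begin{equation}\label{F}
T=\kappa_0X_1,\qquad
\nabla_TX_i=\kappa_0\left(-\kappa_{i-1}X_{i-1}+\kappa_iX_{i+1}\right),
\quad 1\leq i\leq m,
\end{equation}
in which the terms with $X_0$ and $X_{m+1}$ are omitted. If $g$ and
$\sigma$ are analytic, so are the frame and the curvatures.

\subsection{Adapted coordinates}

In a coordinate system $(x^1,\dotsc,x^m)$ we write
$\partial_a=\partial/\partial x^a$,
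$\nabla_{\partial_b}\partial_c=\Gamma^i_{bc}\partial_i$ and
$R(\partial_a,\partial_b)\partial_c=R^i_{abc}\partial_i$, with
summation over repeated indices. Then $\Gamma^i_{bc}=\Gamma^i_{cb}$
and, for the components of any tensor field $S$,
\begin{align}
\partial_aS&=(\nabla S)_a+\Gamma*S,\label{dS}\\
\partial_a\Gamma^i_{bc}-\partial_b\Gamma^i_{ac}
&=R^i_{abc}+\Gamma*\Gamma.\label{dG}
\end{align}
Here $*$ stands for a sum of products of components with universal
constant coefficients; its exact form plays no role. For
$1\leq b\leq m$ we regard $\mathbb{R}^b$ as the subspace
$x^{b+1}=\dots=x^m=0$ of $\mathbb{R}^m$. All statements about these
subspaces are meant near the origin.

\begin{lemma}\label{chart}
Given a Frenet curve $\sigma$, there is a positively oriented
coordinate system centred at $\sigma(0)$, analytic if $g$ and $\sigma$
are, such that
\begin{enumerate}
\item[\emph{(a)}] $\sigma(t)=(t,0,\dotsc,0)$, and
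$(\partial_1,\partial_2,\dotsc,\partial_m)
=(\kappa_0X_1,X_2,\dotsc,X_m)$ along $\sigma$;
\item[\emph{(b)}] $\Gamma^i_{bc}=0$ on $\mathbb{R}^b$ whenever
$2\leq b\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define a map $F$ into $M$ and a frame $(e_1,\dotsc,e_m)$ along $F$,
successively on $\mathbb{R}^1,\dotsc,\mathbb{R}^m$. On $\mathbb{R}^1$
put $F=\sigma$ and $e_i=X_i$. To pass from $\mathbb{R}^{b-1}$ to
$\mathbb{R}^b$, let $s\mapsto F(p,s)$, $p\in\mathbb{R}^{b-1}$, be the
geodesic leaving $F(p)$ with velocity $e_b(p)$, and extend the frame
along it by parallel transport. Each step applies the flow of the
equations of geodesics and parallel transport, so $F$ is smooth, and
analytic if $g$ and $\sigma$ are.

Let $c\geq2$. The velocity of a geodesic is parallel, so
$\partial F/\partial x^c=e_c$ on $\mathbb{R}^c$, and hence on
$\mathbb{R}^b$ for every $b\leq c$. On $\mathbb{R}^1$ we also have
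$\partial F/\partial x^1=\kappa_0X_1$. Therefore $dF_0$ is an
orientation-preserving isomorphism, and $F^{-1}$ is a coordinate
system satisfying (a). If $2\leq b\leq c$, then on $\mathbb{R}^b$ the
field $\partial_c=e_c$ is parallel along the $x^b$-lines, which
is (b).
\end{proof}

Such coordinates are called \emph{adapted} to $\sigma$. In view of
(a), the formulas \eqref{F} say that on $\mathbb{R}^1$
\begin{equation}\label{axis}
\begin{aligned}
\nabla_{\partial_1}\partial_1
&=(\kappa_0'/\kappa_0)\,\partial_1+\kappa_0^2\kappa_1\partial_2,\\
\nabla_{\partial_1}\partial_2
&=-\kappa_1\partial_1+\kappa_0\kappa_2\partial_3,\\
\nabla_{\partial_1}\partial_c
&=-\kappa_0\kappa_{c-1}\partial_{c-1}+\kappa_0\kappa_c\partial_{c+1},
\qquad 3\leq c\leq m,
\end{aligned}
\end{equation}
the term with $\partial_{m+1}$ being omitted.

\section{The equivalence problem}\label{problem}

\subsection{Invariance under congruence}

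\begin{definition}
Two curves $\sigma\colon I\to M$, $\bar\sigma\colon I\to\bar M$ in
oriented Riemannian manifolds of the same dimension are
\emph{congruent near} $0$ if there is an orientation-preserving
isometry $\phi$ from a neighbourhood of $\sigma(0)$ onto a
neighbourhood of $\bar\sigma(0)$ such that
$\phi(\sigma(t))=\bar\sigma(t)$ for small $|t|$.
\end{definition}

\begin{proposition}\label{necessary}
If two Frenet curves are congruent near $0$ under $\phi$, then for
small $|t|$ one has $\phi_*X_i=\bar X_i$, the curvatures of the two
curves coincide, and $\nabla^jR$, $\bar\nabla^j\bar R$ have the same
components in the respective Frenet frames for every $j\geq0$.
\end{proposition}

\begin{proof}
The map $\phi$ preserves the metric and the orientation, hence also
the Levi-Civita connection, and it sends $T$ to $\bar T$. Every object
in the statement is defined in terms of these data.
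\end{proof}

\subsection{The criterion of congruence}

\begin{theorem}[{\cite[Theorem 4.4]{CFM}}]\label{main}
Let $\sigma\colon I\to M$ and $\bar\sigma\colon I\to\bar M$ be
analytic Frenet curves in oriented analytic Riemannian manifolds of
dimension $m$. Let $(\omega^i)$, $(\bar\omega^i)$ be the coframes dual
to their Frenet frames. The curves are congruent near $0$ if and only
if
\begin{enumerate}
\item[\emph{(i)}] for all $j\geq0$ and $0\leq i\leq m-1$,
\[
\frac{d^j\kappa_i}{dt^j}(0)=\frac{d^j\bar\kappa_i}{dt^j}(0);
\]
\item[\emph{(ii)}] for all $j\geq0$ and
$i,i_1,\dotsc,i_{j+3}\in\{1,\dotsc,m\}$, at $t=0$,
\[
(\nabla^jR)(X_{i_1},\dotsc,X_{i_{j+3}},\omega^i)
=(\bar\nabla^j\bar R)
(\bar X_{i_1},\dotsc,\bar X_{i_{j+3}},\bar\omega^i).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition \ref{necessary}. Assume
that they hold. By means of adapted coordinates we regard $g$ and
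$\bar g$ as analytic metrics near $0\in\mathbb{R}^m$. Both curves are
then $t\mapsto(t,0,\dotsc,0)$ and both orientations are the standard
one, so it suffices to show that $g$ and $\bar g$ have the same Taylor
series at $0$.

Let $\mathcal{S}$ be the list of tensor fields
$g,R,\nabla R,\nabla^2R,\dotsc$, and put
$D^i_{bc}=\Gamma^i_{bc}-\bar\Gamma^i_{bc}$. From Lemma
\ref{chart}(a), the equality $\kappa_0(0)=\bar\kappa_0(0)$ and (ii),
we have
\begin{equation}\label{values}
S(0)=\bar S(0)\qquad\text{for every }S\in\mathcal{S}.
\end{equation}
Moreover, for every $n\geq0$,
\begin{equation}\label{sorted}
\partial_{a_1}\cdots\partial_{a_n}D^i_{bc}(0)=0
\qquad\text{if }a_1\leq\dots\leq a_n\leq b\leq c.
\end{equation}
Indeed, this derivative involves only the restriction of $D^i_{bc}$ to
$\mathbb{R}^b$. For $b\geq2$ the restriction is zero by Lemma
\ref{chart}(b), and for $b=1$ its Taylor series is zero by
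\eqref{axis} and (i).

Write $f\equiv_n\bar f$ if the partial derivatives of $f$ and $\bar f$
of all orders $<n$ agree at $0$. This relation is compatible with sums
and products. We prove by induction on $n$ that, component by
component,
\begin{equation}\label{claim}
\Gamma\equiv_n\bar\Gamma,\qquad
S\equiv_n\bar S\quad\text{for every }S\in\mathcal{S}.
\end{equation}
For $n=0$ there is nothing to prove. Suppose that \eqref{claim} holds
for $n$.

If $S\in\mathcal{S}$, then $\nabla S$ is zero (for $S=g$) or the next
member of the list. Hence \eqref{dS} and \eqref{claim} give
$\partial_aS\equiv_n\partial_a\bar S$ for all $a$. Together with
\eqref{values}, this is $S\equiv_{n+1}\bar S$.

Likewise, \eqref{dG} and \eqref{claim} give
$\partial_aD^i_{bc}\equiv_n\partial_bD^i_{ac}$. Thus, if $n\geq1$, the
number
\[
\partial_{a_1}\cdots\partial_{a_n}D^i_{bc}(0)
\]
does not change when $a_n$ and $b$ are exchanged. For every $n\geq0$
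it is also symmetric in $a_1,\dotsc,a_n$ and in $b,c$. It is therefore
symmetric in all its $n+2$ lower indices. Arranging them in increasing
order, we see from \eqref{sorted} that it vanishes. Hence
$\Gamma\equiv_{n+1}\bar\Gamma$, and the induction is complete.

In particular $g\equiv_n\bar g$ for every $n$, as required.
\end{proof}

\subsection{Remarks on the proof}

\begin{example}
For $m=3$ and $n=1$, two instances of the sorting step are
\[
\partial_3D^i_{11}(0)=\partial_1D^i_{13}(0),\qquad
\partial_3D^i_{12}(0)=\partial_1D^i_{23}(0).
\]
The first number vanishes because
$\nabla_{\partial_1}\partial_3=-\kappa_0\kappa_2\partial_2$ along the
curve and $(\kappa_0\kappa_2)'(0)=(\bar\kappa_0\bar\kappa_2)'(0)$. The
second vanishes because $\Gamma^i_{23}$ and $\bar\Gamma^i_{23}$ are
zero on the surface $x^3=0$.
\end{example}

\begin{remark}
Analyticity is used only to pass from the Taylor series to the
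metrics. For smooth metrics and curves, the same proof shows that (i)
and (ii) yield a local diffeomorphism $\phi$ such that
$\phi\circ\sigma=\bar\sigma$ near $0$ and $\phi^*\bar g-g$ vanishes to
infinite order at $\sigma(0)$. An isometry need not exist (cf.\
\cite[Example 4.11]{CFM}). For instance, the curve $t\mapsto(t,0)$ has
the same data for the Euclidean metric and for
$(1+e^{-1/y^2})^2dx^2+dy^2$, and the latter metric is not flat on any
neighbourhood of the origin.
\end{remark}

\begin{remark}\label{framed}
Neither Lemma \ref{chart} nor the proof of sufficiency uses the way in
which the frame was obtained. Both apply to any analytic curve with an
analytic positive orthonormal frame satisfying \eqref{F} with
$\kappa_0>0$. By Lemma \ref{chart}(a), the resulting isometry sends
$X_i(0)$ to $\bar X_i(0)$.
\end{remark}

\section{Some consequences}\label{consequences}

\subsection{Cartan's theorem}

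\begin{corollary}[Cartan]\label{cartan}
Let $M$, $\bar M$ be analytic Riemannian manifolds of dimension $m$.
If a linear isometry $A\colon T_xM\to T_{\bar x}\bar M$ carries
$(\nabla^jR)_x$ to $(\bar\nabla^j\bar R)_{\bar x}$ for all $j\geq0$,
then it is the differential of an isometry between neighbourhoods of
$x$ and $\bar x$.
\end{corollary}

\begin{proof}
Take an orthonormal basis $(v_i)$ of $T_xM$, and orient neighbourhoods
of $x$ and $\bar x$ by $(v_i)$ and $(Av_i)$. Extend these bases by
parallel transport along the geodesics with initial velocities $v_1$
and $Av_1$. The two frames satisfy \eqref{F} with $\kappa_0=1$ and
$\kappa_1=\dots=\kappa_{m-1}=0$, so (i) holds; (ii) is the hypothesis
on $A$. Now apply Remark \ref{framed}.
\end{proof}

\subsection{Congruence of smooth curves}

\begin{corollary}[{\cite[Corollary 4.5]{CFM}}]\label{smooth}
Two smooth Frenet curves in oriented analytic Riemannian manifolds of
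dimension $m$ are congruent near $0$ if and only if
$\kappa_i=\bar\kappa_i$ near $0$ for $0\leq i\leq m-1$ and condition
\emph{(ii)} of Theorem \emph{\ref{main}} holds.
\end{corollary}

\begin{proof}
Necessity is again Proposition \ref{necessary}. Conversely, Corollary
\ref{cartan} gives an isometry $\phi$, defined on a connected
neighbourhood of $\sigma(0)$, with $\phi_*X_i(0)=\bar X_i(0)$; in
particular $\phi$ preserves the orientation. For given curvatures,
\eqref{F} is in local coordinates a first-order system of ordinary
differential equations for the curve and its frame. Both
$(\phi\circ\sigma,\phi_*X_i)$ and $(\bar\sigma,\bar X_i)$ solve it
with the same initial value, so they coincide near $0$.
\end{proof}

\begin{remark}
Corollary \ref{smooth} is the form of the criterion from which the
congruence theorems on locally symmetric manifolds and on manifolds of
constant curvature are derived in \cite[Sections 6 and 7]{CFM}.
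\end{remark}

\begin{thebibliography}{99}

\bibitem{CFM}
M. Castrill\'on L\'opez, V. Fern\'andez Mateos, J. Mu\~noz Masqu\'e,
\emph{The equivalence problem of curves in a Riemannian manifold},
arXiv:1207.4720 (2012).

\bibitem{CM}
M. Castrill\'on L\'opez, J. Mu\~noz Masqu\'e,
\emph{Invariants of Riemannian curves in dimensions 2 and 3},
Differential Geom. Appl. \textbf{35} (2014), 125--135.

\bibitem{CE}
J. Cheeger, D. G. Ebin,
\emph{Comparison Theorems in Riemannian Geometry},
North-Holland, Amsterdam, 1975.

\bibitem{Epstein}
D. B. A. Epstein,
\emph{Natural tensors on Riemannian manifolds},
J. Differential Geom. \textbf{10} (1975), 631--645.

\bibitem{FG}
C. Fefferman, C. R. Graham,
\emph{The Ambient Metric},
Ann. of Math. Studies 178, Princeton University Press, 2012;
arXiv:0710.0919.

\bibitem{Jentsch}
T. Jentsch,
\emph{The jet isomorphism theorem of Riemannian geometry},
arXiv:1509.08269.

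\bibitem{KN}
S. Kobayashi, K. Nomizu,
\emph{Foundations of Differential Geometry}, Vol.~I,
Interscience, New York, 1963.

\bibitem{Lee}
J. M. Lee,
\emph{Riemannian Manifolds: An Introduction to Curvature},
Graduate Texts in Math. 176, Springer, New York, 1997.

\bibitem{Mukhopadhyay}
P. Mukhopadhyay,
\emph{All order covariant tubular expansion},
arXiv:1203.1151.

\bibitem{Riquier}
C. Riquier,
\emph{Les syst\`emes d'\'equations aux d\'eriv\'ees partielles},
Gauthier-Villars, Paris, 1910.

\bibitem{VT}
O. Veblen, T. Y. Thomas,
\emph{The geometry of paths},
Trans. Amer. Math. Soc. \textbf{25} (1923), 551--608.

\bibitem{Wolf}
J. A. Wolf,
\emph{Spaces of Constant Curvature},
McGraw-Hill, New York, 1967.

\bibitem{Yu}
C. Yu,
\emph{Extensions of isometric immersions and Cartan--Ambrose--Hicks
theorem based on submanifolds},
arXiv:1911.13242.

\end{thebibliography}

\end{document}
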